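\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfomg}{\boldsymbol\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}

\begin{document}

\title{A short proof of the stability of a separating pair of Hill's vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sim proved that two distant Hill's spherical vortices, which are mirror images and move apart,
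are stable under odd axisymmetric perturbations without swirl. We give a short direct proof.
Viewed in five dimensions, the kinetic energy is a Newtonian energy. Riesz's rearrangement
inequality, applied to two modifications of the Newtonian kernel in the manner of Yan and Yao,
then shows that each half of the vorticity stays near a ball. The proof needs no compactness
argument and no existence or uniqueness theorem for energy maximizers, and it gives polynomial
stability thresholds. We also prove Sim's estimate of the propagation speed without a bootstrap,
with an absolute constant and with no assumption on the support of the data.
\end{abstract}
\maketitle

\section{Introduction}

Consider the incompressible Euler equations for a vorticity field $\bfomg$ on $\R^3$,
\[
\partial_t\bfomg+(\bfu\cdot\nabla)\bfomg=(\bfomg\cdot\nabla)\bfu,
\qquad \bfu=\nabla\times(-\Delta)^{-1}\bfomg .
\]
For an axisymmetric flow without swirl one has $\bfomg=r\xi(t,r,z)\bfe_\theta$ in cylindrical
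coordinates. Writing $\calK[\xi]$ for the velocity of this field, the system becomes
\begin{equation}\label{eq:euler}
\partial_t\xi+\bfu\cdot\nabla\xi=0,\qquad \bfu=\calK[\xi],\qquad \xi|_{t=0}=\xi_0 .
\end{equation}
Hill \cite{Hill} found that the profile $\xi_H:=\one_{\{|\bfx|<1\}}$ travels along the $z$-axis
with speed $W_H=2/15$. Choi \cite{Choi} proved its orbital stability, and Sim \cite{Sim} used
Choi's variational theory to prove the stability of a separating pair of such vortices. Our
purpose is to prove Sim's result without that theory.

\subsection{Main statement}

Let $X$ be the space of axisymmetric functions on $\R^3$ with finite norm
\[
\nrm{\xi}_X:=\nrm{\xi}_1+\nrm{\xi}_2+\nrm{r^2\xi}_1,
\qquad\text{where}\quad \nrm{\cdot}_p:=\nrm{\cdot}_{L^p(\R^3)} .
\]
We call $\xi_0\in X$ \emph{admissible} if $\xi_0,\,r\xi_0\in L^\infty(\R^3)$ and
$\xi_0(r,z)=-\xi_0(r,-z)\ge0$ for $z\ge0$. Hill's vortex at height $s$ and the corresponding odd
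pair are
\[
b_s:=\xi_H(\cdot-s\bfe_z),\qquad P_s:=b_s-b_{-s}.
\]
The first theorem is \cite[Theorem 1.1]{Sim}, with its last sentence added.

\begin{thm}[Stability of the pair]\label{thm:stab}
Given $\eps>0$, there are $\delta>0$ and $d_0>1$ with the following property. If $d\ge d_0$ and
$\xi_0$ is admissible with $\nrm{\xi_0-P_d}_X<\delta$, then the solution of \eqref{eq:euler}
admits a function $\tau:[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{eq:close}
\tau(0)=d,\qquad \nrm{\xi(t)-P_{\tau(t)}}_X<\eps\quad\text{for all }t\ge0 .
\end{equation}
For $\eps\le1$ one can take $\delta=c\eps^{12}$ and $d_0=c^{-1}\eps^{-2}$, where $c\in(0,1)$ is an
absolute constant.
\end{thm}

\begin{thm}[Estimate of the shift]\label{thm:shift}
Let $0<\eps\le1$ and $d\ge\eps^{-1/3}$, and let $\xi_0$ be admissible. Every function
$\tau:[0,\infty)\to[1,\infty)$ satisfying \eqref{eq:close} obeys
\[
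|\tau(t)-d-W_Ht|<C\eps(t+1)\quad\text{for all }t\ge0,
\]
where $C$ is an absolute constant.
\end{thm}

\begin{rmk}
Theorem~\ref{thm:shift} contains \cite[Theorem 1.2]{Sim}. There one assumes that $d>\eps^{-1}$
and that $\xi_0$ is supported in $\{d-2\le|z|\le d+2\}$, and both $C$ and the range of $\eps$
depend on a bound for $\nrm{\xi_0}_\infty$.
\end{rmk}

\subsection{Axisymmetric Euler flows without swirl}\label{subsec:euler}

The vector potential of $r\xi\bfe_\theta$ is $r^{-1}\calG[\xi]\bfe_\theta$, where
\begin{equation}\label{eq:stream}
\calG[\xi](r,z)=\frac{r}{2\pi}\int_\R\int_0^\infty\!\!\int_0^\pi
\frac{\cos\vartheta}{A^{1/2}}\,\xi(r',z')\,r'^2\dd\vartheta\dd r'\dd z',
\qquad A=r^2+r'^2-2rr'\cos\vartheta+(z-z')^2 .
\end{equation}
The velocity has components $u^r=-r^{-1}\partial_z\calG[\xi]$ and $u^z=r^{-1}\partial_r\calG[\xi]$.

We take the classical Cauchy theory as given \cite{UY,Dan}; see also \cite[Section 1.2]{Sim}.
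Admissible data satisfy $\xi_0,r\xi_0\in L^1\cap L^\infty$, and \eqref{eq:euler} has a unique
global weak solution. Its velocity is bounded on finite time intervals and generates a
volume-preserving flow, along which $\xi$ is constant. The energy $\frac12\nrm{\bfu(t)}_2^2$ is
conserved. By uniqueness $\xi(t)$ is odd in $z$, so the flow preserves $\{z>0\}$. Thus
\[
\xi=f-\bar f,\qquad f:=\xi\one_{\{z>0\}}\ge0,\qquad \bar f(r,z):=f(r,-z),
\]
and $f(t)\in X$ is equimeasurable with $f(0)$. Differentiation along trajectories gives
\begin{equation}\label{eq:moment}
\frac{\mathrm d}{\mathrm dt}\int\varphi f\dd\bfx
=\int(\partial_t\varphi+\bfu\cdot\nabla\varphi)f\dd\bfx
\end{equation}
for $\varphi=r^2$ and for bounded $C^1$ functions $\varphi$ with bounded derivatives.

\subsection{Key ideas}

\subsubsection{Stability}
Regard $(r,z)$ as cylindrical coordinates on $\R^5$. Up to constant factors, the impulse
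$\nrm{r^2f}_1$ becomes the mass of $f$ and the kinetic energy becomes the Newtonian energy. Hill's
vortex becomes the unit ball. The mass of $f(t)$ cannot increase, and its energy is at least half
of the conserved energy of the pair. So at each time, up to small errors, $f(t)$ is bounded by $1$
and has no more mass and no less energy than the ball.

Riesz's inequality still applies after a small Lipschitz bump is subtracted from the Newtonian
kernel. Hence the energy deficit controls the deficit for the bump. A flat bump shows that almost
all the mass lies in a set of bounded diameter. A quadratic bump shows that this mass has almost
minimal variance, so it almost fills a unit ball. Once the ball is filled, the bounds on the
norms of $f(t)$ leave almost nothing to put elsewhere.

\subsubsection{Shift function}
Conservation of energy keeps the two vortices far apart at all times. A truncated center of mass
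of $f$, taken in the frame moving with speed $W_H$, then has velocity $O(\eps)$, uniformly in the
truncation.

\subsection{Related topics}

\subsubsection{Hill's vortex and odd pairs}
The proof in \cite{Sim} is by contradiction and imports three theorems of \cite{Choi}: the
existence and agreement of maximizers in three admissible classes, the compactness of maximizing
sequences, and the identification of the maximizer. These build on Friedman--Turkington \cite{FT},
on concentration-compactness, and on the moving-plane theorem of Amick--Fraenkel \cite{AF}. Here
Proposition~\ref{prop:ball} replaces all three. Besides the Cauchy theory, we quote only textbook
facts: Newton's theorem, the Hardy--Littlewood--Sobolev inequality, and Riesz's inequality without
its equality case.

The passage to $\R^5$ is classical \cite{Ni,AF}. Burton \cite{Bur} characterized Hill's vortex as
the energy maximizer under constraints on the impulse and the strength only. Abe and Woo
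\cite[Theorem 1.5 and Section 2.6]{AW} recently derived this from the equality case of Riesz's
inequality in $\R^5$. They deduced a qualitative $L^q$ stability theorem for a single vortex,
within a theory based on compactness of maximizing sequences.

Like \cite{Sim}, we take from Choi--Jeong--Yao \cite{CJY} the idea of combining the sign of the
interaction energy with the monotonicity of the impulse. That monotonicity is due to Choi--Jeong
\cite{CJ}, and in the plane to Iftimie--Sideris--Gamblin \cite{ISG}. The $L^2$ estimate for the
velocity of the center of mass comes from \cite{Sim}. Truncating a center of mass is a standard
device; see \cite{JYZ} for the Lamb dipole.

\subsubsection{Quantitative rearrangement inequalities}
Proposition~\ref{prop:ball} is a variant of known stability estimates for the Newtonian energy,
due to Burchard--Chambers \cite{BC}, Frank--Lieb \cite{FL} and Yan--Yao \cite{YY}, among others. We
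prove it in full. The idea of subtracting a truncated quadratic kernel, and so reducing to the
second moment, belongs to \cite{YY}. Our additional flat kernel replaces the case distinction and
the relocation of distant mass in that paper. The final comparison of second moments is familiar
from the stability of circular vortex patches \cite{SV}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the five-dimensional picture and proves
Proposition~\ref{prop:ball}. Theorems~\ref{thm:stab} and~\ref{thm:shift} are proved in
Sections~\ref{sec:stab} and~\ref{sec:shift}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $s_+=\max\{s,0\}$. Constants $C$, and those implied by $\lesssim$, are absolute. A
function of $(r,z)$ is also viewed as a function of $\bfy\in\R^5$, with $r=|(y_1,\dots,y_4)|$ and
$z=y_5$. Integrals in $\bfx$ and the norms $\nrm{\cdot}_p$ refer to $\R^3$. Integrals in $\bfy$,
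convolutions and the balls $B(\bfp,R)$ refer to $\R^5$. Since $|\mathbb S^3|=2\pi^2$,
\begin{equation}\label{eq:measure}
\int\xi\dd\bfy=\pi\int r^2\xi\dd\bfx .
\end{equation}
Put $B:=B(0,1)$ and $V:=|B|=8\pi^2/15$, so that $\xi_H=\one_B$. The Newtonian kernel and energy are
\[
\Gamma(\bfy):=\frac1{8\pi^2|\bfy|^3},\qquad
D[\xi,\zeta]:=\int\xi\,(\Gamma*\zeta)\dd\bfy,\qquad D[\xi]:=D[\xi,\xi].
\]

\subsection{Kinetic energy in five dimensions}

\begin{lem}\label{lem:lift}
For $\xi\in X$ we have $\calG[\xi]=r^2\,\Gamma*\xi$ and
\begin{equation}\label{eq:energy}
D[\xi]=\pi\nrm{\calK[\xi]}_2^2\lesssim\nrm{r^2\xi}_1\big(\nrm{\xi}_1+\nrm{\xi}_2\big).
\end{equation}
In particular, $D^{1/2}$ satisfies the triangle inequality, and $D[\xi]^{1/2}\lesssim\nrm{\xi}_X$.
\end{lem}

\begin{proof}
Integration by parts gives
$\int_0^\pi A^{-1/2}\cos\vartheta\dd\vartheta=rr'\int_0^\pi A^{-3/2}\sin^2\vartheta\dd\vartheta$.
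If $\vartheta$ is the angle between the $\R^4$-components of $\bfy$ and $\bfy'$, then
$A=|\bfy-\bfy'|^2$ and $\mathrm d\bfy'=4\pi r'^3\sin^2\vartheta\dd\vartheta\dd r'\dd z'$. So
\eqref{eq:stream} reads $\calG[\xi]=r^2\,\Gamma*\xi$. The field $\bfomg=r\xi\bfe_\theta$ is
divergence free, and H\"older's inequality gives
$\nrm{\bfomg}_{6/5}^2\le\nrm{r^2\xi}_1\nrm{\xi}_{3/2}\le\nrm{r^2\xi}_1(\nrm{\xi}_1+\nrm{\xi}_2)$.
By \eqref{eq:measure} and the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL},
\[
\pi^{-1}D[\xi]=\int\xi\,\calG[\xi]\dd\bfx=\int\bfomg\cdot(-\Delta)^{-1}\bfomg\dd\bfx
=\nrm{\calK[\xi]}_2^2\lesssim\nrm{\bfomg}_{6/5}^2 .
\]
The same bound for $|\xi|$ shows that the integrals converge absolutely.
\end{proof}

By Newton's theorem,
\begin{equation}\label{eq:newton}
\Gamma*\xi_H=V\Gamma=\frac1{15|\bfy|^3}\qquad\text{for }|\bfy|\ge1 .
\end{equation}
For $s\ge1$ the mean value property gives $D[b_s,b_{-s}]=V/(15(2s)^3)$, and therefore
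\begin{equation}\label{eq:pair}
D[P_s]=2D[\xi_H]-\frac{V}{60s^3}.
\end{equation}

\subsection{Anti-parallel flow}

\begin{lem}\label{lem:impulse}
For admissible data, $\nrm{r^2f(t)}_1$ is nonincreasing in $t$.
\end{lem}

\begin{proof}
Since $ru^r=-r^2\,\partial_z\Gamma*(f-\bar f)$, formulas \eqref{eq:moment} and \eqref{eq:measure}
give
\[
\frac{\mathrm d}{\mathrm dt}\int r^2f\dd\bfx
=\frac2\pi\iint\partial_z\Gamma(\bfy-\bfy')\,f(\bfy)\big(\bar f(\bfy')-f(\bfy')\big)\dd\bfy\dd\bfy' .
\]
The integral converges absolutely because $f\in(L^1\cap L^\infty)(\R^5)$. The term with
$f(\bfy)f(\bfy')$ vanishes, as $\partial_z\Gamma$ is odd. In the other term $z>0>z'$, so
$\partial_z\Gamma(\bfy-\bfy')<0$.
\end{proof}

\subsection{Densities of almost maximal energy}

\begin{prop}\label{prop:ball}
Let $g=g(r,z)$ satisfy $0\le g\le1$ and $\int g\dd\bfy\le V$. Then $\beta:=D[\xi_H]-D[g]\ge0$, and
there is $\tau\in\R$ such that
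\[
\nrm{(1-g)b_\tau}_1\lesssim\beta^{1/3}.
\]
\end{prop}

\begin{proof}
For a kernel $k$ write $I_k[g]:=\int g\,(k*g)\dd\bfy$.

\medskip\noindent\textbf{[Step 1] Changing the kernel.}
Let $k$ be radial and nonincreasing, with $0\le k\le\Gamma$. Riesz's inequality
\cite[Theorem 3.7]{LL} states that $I_k[g]\le I_k[g^*]$, where $g^*$ is the symmetric decreasing
rearrangement of $g$ in $\R^5$. If $w\ge0$ is bounded, radial and nonincreasing, with value $w_1$
on $\partial B$, then $(w-w_1)(g^*-\one_B)\le0$, and so $\int wg^*\dd\bfy\le\int_Bw\dd\bfy$. We may
take $w=k*g^*$ and then $w=k*\one_B$, since convolution preserves the class of nonnegative radial
nonincreasing functions. Thus
\begin{equation}\label{eq:riesz}
I_k[g]\le I_k[g^*]\le\int_Bk*g^*\dd\bfy=\int g^*(k*\one_B)\dd\bfy\le I_k[\one_B].
\end{equation}
The choice $k=\Gamma$ gives $\beta\ge0$. Now consider
\[
k_1:=\min\{1,(3-|\bfy|)_+\},\qquad k_2:=(36-|\bfy|^2)_+ .
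\]
Both are Lipschitz and vanish for $|\bfy|\ge6$, while the radial derivative of $\Gamma$ is at most
a negative constant on $0<|\bfy|\le6$. So for a small absolute $c_0>0$ the kernels $\Gamma-c_0k_j$
are nonincreasing, hence nonnegative. For these kernels \eqref{eq:riesz} says that
\begin{equation}\label{eq:bump}
I_{k_j}[g]\ge I_{k_j}[\one_B]-\beta/c_0,\qquad j=1,2 .
\end{equation}
We may assume that $\beta$ is small, since $\nrm{(1-g)b_\tau}_1\le4\pi/3$ in any case.

\medskip\noindent\textbf{[Step 2] The kernel $k_1$ localizes the mass.}
As $B$ has diameter $2$, we have $I_{k_1}[\one_B]=V^2$. Also
$I_{k_1}[g]\le V\max_{\bfp}\int_{B(\bfp,3)}g\dd\bfy$. By \eqref{eq:bump}, $g$ has mass at least
$V-C\beta$ in some ball $B(\bfp,3)$. By symmetry, the same holds in the image of this ball under
$\bfy\mapsto(-y_1,\dots,-y_4,y_5)$. Let $h$ be the restriction of $g$ to the intersection of the
two balls, and let $m:=\int h\dd\bfy$. Since $g$ has total mass at most $V$,
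\begin{equation}\label{eq:tail}
0\le\int(g-h)\dd\bfy\le V-m\lesssim\beta .
\end{equation}
In particular $m\ge V/2$. The function $h$ is invariant under the map above, so its center of mass
has the form $\bfa=(0,0,0,0,\tau)$.

\medskip\noindent\textbf{[Step 3] The kernel $k_2$ bounds the variance.}
Set $J:=\int|\bfy-\bfa|^2h\dd\bfy$ and $J_0:=\int_B|\bfy|^2\dd\bfy$. The supports of $h$ and
$\one_B$ have diameter at most $6$, so the truncation in $k_2$ does not affect them. Expanding the
square, and using \eqref{eq:tail} and \eqref{eq:bump}, we get
\[
36m^2-2mJ=I_{k_2}[h]\ge I_{k_2}[g]-C\beta\ge36V^2-2VJ_0-C\beta .
\]
Hence $mJ\le VJ_0+C\beta$, and $J\le J_0+C\beta$ by \eqref{eq:tail}. Since $0\le h\le g$,
\[
\int_{B(\bfa,1)}(1-|\bfy-\bfa|^2)\,g\dd\bfy\ge\int(1-|\bfy-\bfa|^2)\,h\dd\bfy
=m-J\ge V-J_0-C\beta .
\]
But $V-J_0$ is the value of the first integral when $g$ is replaced by $1$. By \eqref{eq:measure},
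this means that
\[
\int\varrho\,(1-g)b_\tau\dd\bfx\lesssim\beta,\qquad \varrho:=r^2\big(1-|\bfx-\tau\bfe_z|^2\big).
\]
The function $\varrho^{-1/2}$ is integrable on $\{|\bfx-\tau\bfe_z|<1\}$, with integral $2\pi^2$.
H\"older's inequality now gives
\[
\nrm{(1-g)b_\tau}_1\le\Big(\int\varrho\,(1-g)b_\tau\dd\bfx\Big)^{1/3}(2\pi^2)^{2/3}
\lesssim\beta^{1/3}.\qedhere
\]
\end{proof}

\section{Stability: proof of Theorem~\ref{thm:stab}}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We may assume that $\eps\le1$. Take $\delta=c\eps^{12}$ and $d\ge c^{-1}\eps^{-2}$, with a small
absolute constant $c\in(0,1)$. Then
\[
\eta:=\delta^{1/2}+d^{-3}\le2c^{1/2}\eps^6 .
\]
The choice $\tau(0)=d$ works at $t=0$. Fix $t>0$ and write $f=f(t)$. We have
$\nrm{f(0)-b_d}_X<\delta$ and $(f(0)-1)_+\le|f(0)-b_d|$. So equimeasurability and
Lemma~\ref{lem:impulse} give, for $p=1,2$,
\begin{equation}\label{eq:norms}
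\nrm{f}_p\le\nrm{\xi_H}_p+\delta,\qquad \nrm{(f-1)_+}_p\le\delta,\qquad
\nrm{r^2f}_1\le\nrm{r^2\xi_H}_1+\delta .
\end{equation}

\medskip\noindent\textbf{[Step 1] The vorticity almost fills a ball.}
Let $g:=\min\{f,1\}/(1+\delta)$. Then $0\le g\le1$, and
$\int g\dd\bfy\le(V+\pi\delta)/(1+\delta)\le V$ because $\pi<V$. We have $0\le f-g\le f$ and
$f-g\le(f-1)_++\delta f$, so \eqref{eq:energy} and \eqref{eq:norms} give $D[f-g]\lesssim\delta$.
Conservation of energy reads $D[f-\bar f]=D[\xi_0]$. By the triangle inequality,
\[
\big|D[g-\bar g]^{1/2}-D[P_d]^{1/2}\big|\le2D[f-g]^{1/2}+D[\xi_0-P_d]^{1/2}\lesssim\delta^{1/2}.
\]
As $D[P_d]\le2D[\xi_H]$, it follows that $D[P_d]-D[g-\bar g]\le C\delta^{1/2}$. Inserting
\eqref{eq:pair} and $D[g-\bar g]=2D[g]-2D[g,\bar g]$, we obtain
\begin{equation}\label{eq:key}
\big(D[\xi_H]-D[g]\big)+D[g,\bar g]\le C\eta .
\end{equation}
Both terms on the left are nonnegative, the first by Proposition~\ref{prop:ball}. That proposition
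therefore provides $\tau\in\R$ such that
\begin{equation}\label{eq:hole}
\nrm{q}_1\lesssim\eta^{1/3},\qquad q:=(1-g)b_\tau .
\end{equation}

\medskip\noindent\textbf{[Step 2] The ball lies in the upper half-space.}
For small $c$ we have $\int gb_\tau\dd\bfy\ge V-\pi\nrm{q}_1\ge V/2$. Since $g$ vanishes for $z<0$,
this forces $\tau>-1$. If $\tau<1$, then $g$ and $\bar g$ both have mass at least $V/2$ in
$B(0,2)$. Then $D[g,\bar g]$ is at least a positive absolute constant, which contradicts
\eqref{eq:key} for small $c$. Hence $\tau\ge1$.

\medskip\noindent\textbf{[Step 3] Closeness in $X$.}
Since $g\le f$, we have $(b_\tau-f)_+\le q$. Hence, pointwise,
\[
|f-b_\tau|\le f-b_\tau+2q,\qquad |f-b_\tau|^2\le f^2-b_\tau^2+2q .
\]
Integrate the first inequality against $(1+r^2)\dd\bfx$ and the second against $\mathrm d\bfx$. As
$r\le1$ on the support of $q$, \eqref{eq:norms} and \eqref{eq:hole} yield
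\[
\nrm{(1+r^2)(f-b_\tau)}_1+\nrm{f-b_\tau}_2^2\lesssim\delta+\nrm{q}_1\lesssim\eta^{1/3}.
\]
Thus $\nrm{\xi(t)-P_\tau}_X\le2\nrm{f-b_\tau}_X\le C\eta^{1/6}<\eps$ for small $c$, and we set
$\tau(t):=\tau$.
\end{proof}

\section{Shift estimate: proof of Theorem~\ref{thm:shift}}\label{sec:shift}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Write $\tau=\tau(t)$; no regularity of this function is needed. Since $\tau\ge1$, \eqref{eq:close}
gives $\nrm{f(t)-b_\tau}_X<\eps$.

\medskip\noindent\textbf{[Step 1] The velocity in the core.}
Conservation of energy, \eqref{eq:close} and Lemma~\ref{lem:lift} give
$|D[P_\tau]^{1/2}-D[P_d]^{1/2}|\lesssim\eps$. By \eqref{eq:pair},
\[
\tau^{-3}\le d^{-3}+C\eps\lesssim\eps .
\]
The support of $b_\tau$ has distance $2\tau-1\ge\tau$ from $-\tau\bfe_z$. So Lemma~\ref{lem:lift}
and \eqref{eq:newton} give $|\calK[b_{-\tau}]|\lesssim\tau^{-3}\lesssim\eps$ there. Let
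$v:=\calK[b_\tau]\cdot\bfe_z$. From $\bfu-\calK[b_\tau]=\calK[\xi-P_\tau]-\calK[b_{-\tau}]$ and
\eqref{eq:energy} we obtain
\begin{equation}\label{eq:core}
\nrm{(u^z-v)b_\tau}_1\lesssim\eps .
\end{equation}
Moreover, $r(v-W_H)=\partial_r\big(\calG[b_\tau]-r^2/15\big)$. The function in parentheses vanishes
on the axis and, by \eqref{eq:newton}, on the sphere $|\bfx-\tau\bfe_z|=1$. Therefore
\begin{equation}\label{eq:flux}
\int_0^\infty(v-W_H)\,b_\tau\,r\dd r=0\qquad\text{for every }z .
\end{equation}

\medskip\noindent\textbf{[Step 2] A truncated center of mass.}
Fix $T\ge0$ and put $\sigma:=\tau(T)-d-W_HT$. Choose $\chi\in C^1(\R)$ with $|\chi'|\le1$,
$|\chi|\le|\sigma|+2$, and $\chi(s)=s$ for $|s|\le|\sigma|+1$. Define
\[
Z(t):=\int\chi(z-d-W_Ht)\,f(t)\dd\bfx .
\]
By \eqref{eq:moment} and \eqref{eq:flux}, with $\chi'$ evaluated at $z-d-W_Ht$,
\[
Z'(t)=\int\chi'\cdot(u^z-W_H)f\dd\bfx
=\int\chi'\cdot(u^z-W_H)(f-b_\tau)\dd\bfx+\int\chi'\cdot(u^z-v)\,b_\tau\dd\bfx .
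\]
Since $\nrm{\bfu}_2\lesssim\nrm{\xi}_X\lesssim1$, \eqref{eq:core} gives
\[
|Z'(t)|\le\nrm{\bfu}_2\nrm{f-b_\tau}_2+W_H\nrm{f-b_\tau}_1+C\eps\lesssim\eps .
\]
Replacing $f(t)$ by $b_{\tau(t)}$ changes $Z(t)$ by at most $(|\sigma|+2)\eps$. The resulting
integral equals $0$ at $t=0$ and $\frac{4\pi}3\sigma$ at $t=T$. Hence
\[
\tfrac{4\pi}3|\sigma|\le2(|\sigma|+2)\eps+C\eps T .
\]
As $\eps\le1$ and $4\pi/3>2$, we conclude that $|\sigma|\lesssim\eps(T+1)$.
\end{proof}

\end{document}
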